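\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Spectral curves of discrete tori with arbitrary combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohle, Pedit and Pinkall parametrize the Darboux transforms of a discrete torus in the 4--sphere by a spectral curve, assuming that every vertex has valence six. We remove this assumption. A generic immersion of any discrete torus has a spectral curve, governed by a lattice polygon that depends only on the triangulation. Let $a$ be twice its area and $p$ its lattice perimeter. The generic curve is reduced and irreducible if and only if $a\ge5$, which holds for every simplicial torus. It then has genus $2a-p-5$ and $2p$ ends, and it parametrizes all non--constant Darboux transforms. We also answer a question of the same authors by showing that their theorem fails for certain reducible curves.
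\end{abstract}

\maketitle

\section{Introduction}

A conformally immersed torus in the 4--sphere comes with a Riemann surface, its spectral curve, whose points are essentially its Darboux transforms \cite{BLPP}. Bohle, Pedit and Pinkall \cite{BPP} found the counterpart for triangulated tori with black and white faces. Their main result, Theorems~4.5 and~4.6 of \cite{BPP}, has three hypotheses: every vertex has valence six (``regular combinatorics''), certain holonomies are distinct, and the curve is irreducible. For other triangulations they leave open whether the determinant that should define the curve is non--zero. They also ask whether irreducibility is needed.

The operators involved are now familiar from the dimer model. For positive scalar weights their spectral curves are Harnack curves, see Kenyon, Okounkov and Sheffield \cite{KOS}. For generic scalar weights on minimal graphs there is a complete spectral theory, due to Goncharov and Kenyon \cite{GK}, Fock \cite{Fo}, and George, Goncharov and Kenyon \cite{GGK}. Its relation to point configurations is developed in \cite{AGPR,AGR,IP}. These results do not apply directly to discrete tori in $S^4$. The weights are quaternionic, the graph need not be minimal, and the weights of a closed torus are never generic, because they force a singular point on the curve. Closed configurations have been analysed for particular graphs, for instance polygons in $S^2$ by Hertrich--Jeromin, McIntosh, Norman and Pedit \cite{HMNP}, and polygons in $\C\P^3$ by Khesin and Soloviev \cite{KhS}. In the latter case, as in ours, a quadruple point lowers the genus by six.

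In the present paper we treat all discrete tori. To the triangulation we attach a lattice polygon $N$, which can be computed from shortest directed cycles. We show that a generic immersion always has a spectral curve. If $a=2\operatorname{area}(N)$ is at least five, the curve is irreducible, its only singularity is the forced quadruple point, and it is a generic curve with this singularity and Newton polygon $2N$. This determines its genus and its number of ends, which \cite{BPP} leaves open (for the genus) even in the regular case. For $a\le4$ no immersion has an irreducible determinant.

The proof starts from a map into a circle under which all triangles are positively oriented. Its curve is controlled by an area argument in the spirit of the T--graphs of Kenyon and Sheffield \cite{KSh}. We deform this map first into $S^2$ and then into $S^4$. The deformations extend the Hamiltonian vector fields of \cite{GK} to pairs of operators. Two further ingredients are classical: the biduality argument for discriminants \cite{GKZ} and the binary Darboux transformation \cite{MS}.

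Two examples at the end show that the restriction to generic immersions is necessary. The second gives a negative answer to the question from \cite{BPP}.

\section{Holomorphic line bundles over discrete tori}

\subsection{Immersions and weights}\label{sec:weights}
A \emph{discrete torus} $M$ is a triangulated oriented torus with black and white faces, such that every edge lies in one face of each color. Every triangle has three distinct vertices, but multiple edges are allowed. There are as many black triangles as vertices, say $n$. We direct each edge so that its black triangle lies on the left. Let $\Gamma\cong\Z^2$ be the deck group of the universal covering $\tilde M$, and let $\cT=\Hom(\Gamma,\C_*)$. A function $\psi$ on $\tilde M$ has \emph{multiplier} $h$ if $\gamma^*\psi=\psi\,h(\gamma)$.

An \emph{immersion} $f\colon M\to S^4=\H\P^1$ sends adjacent vertices to distinct points. Choose linear forms $\nu_v\colon\H^2\to\H$ with kernel $f(v)$. A function $\psi$ on the vertices of $\tilde M$ is a \emph{holomorphic section} if for each black triangle $b$ there is $\hat\psi_b\in\H^2$ with $\psi_v=\nu_v\hat\psi_b$ for all $v\in b$. The \emph{spectrum} is the set of multipliers $h\in\cT$ of non--zero holomorphic sections. By \cite[Proposition~4.1]{BPP}, the Darboux transforms of $f$ are the maps $b\mapsto\hat\psi_b\H$, where $\psi$ is a nowhere vanishing holomorphic section with a multiplier. The transform determines $\psi$ up to scale. The multiplier can be chosen in $\cT$, uniquely up to complex conjugation.

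We identify $\H$ with $\C^2$ and complexify. For $r=1,2$, a \emph{configuration} is a family of linear maps $\nu_v\colon\C^{2r}\to\C^r$ such that $(\nu_v,\nu_{v'})$ is invertible for adjacent $v,v'$. For $r=1$ these are the immersions into $\C\P^1$. For $r=2$ the quaternionic configurations are a real form, hence Zariski dense.

Let $G$ be the bipartite graph that joins each black triangle $b$ to its vertices $v$. Its edges $(b,v)$ are called \emph{corners}. Its faces are hexagons and correspond to the white triangles. A \emph{weight} $K$ assigns an $r\times r$ matrix $K_{bv}$ to each corner. Its \emph{solutions} $\psi$ and \emph{dual solutions} $\varphi$ are the functions on $\tilde M$ with
\[ \sum_{v\in b}K_{bv}\psi_v=0,\qquad \sum_{b\ni v}\varphi_bK_{bv}=0 .\]
Fix lifts $\tilde v,\tilde b$ of all vertices and black triangles, and define $\gamma_{bv}\in\Gamma$ by $\gamma_{bv}\tilde v\in\tilde b$. Put
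\[ K(h)_{bv}=K_{bv}\,h(\gamma_{bv}),\qquad P_K(h)=\det K(h). \]
The kernel of $K(h)$ consists of the solutions $\psi$ with multiplier $h$, and its left kernel of the dual solutions $\varphi$ with multiplier $h^{-1}$. For such a pair and any weight $E$ we abbreviate $\varphi E(h)\psi$ to $\varphi E\psi$.

The weight $K$ \emph{belongs} to $\nu$ if all $K_{bv}$ are invertible and $\sum_{v\in b}K_{bv}\nu_v=0$. It is then unique up to an invertible factor at each $b$, and its solutions are the holomorphic sections. Thus an immersion $f$ determines $P_f=P_K$ up to a constant, and its spectrum is the zero set of $P_f$. The kernel of $K(1)$ contains the $2r$--dimensional space $H$ of sections with constant $\hat\psi$, so $P_K$ vanishes to order at least $2r$ at $h=1$.

Let $\cZ_r$ be the set of weights that belong to a configuration and satisfy $\ker K(1)=H$. It is irreducible if it is non--empty, because the pairs $(\nu,K)$ form an irreducible variety. Let $\Phi$ denote the left kernel of $K(1)$.

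\begin{lemma}\label{lem:tangent}
Let $K\in\cZ_r$. Every bilinear form on $\Phi\times H$ is $\varphi E\psi$ for some weight $E$. The set $\cZ_r$ is smooth at $K$, and its tangent space consists of the $E$ for which this form vanishes.
\end{lemma}
\begin{proof}
An element of $H\otimes\Phi$ is a function $b\mapsto A_b\in\Hom(\C^r,\C^{2r})$. If it annihilates all $E$, then $\nu_vA_b=0$ at all corners, so $A_b=0$. This proves the first claim. Near $K$, the set $\cZ_r$ is the zero set of the $2r\times2r$ Schur complement of $K(1)$, and the first claim says that the Schur complement is a submersion.
\end{proof}

For a solution $\psi$ and a dual solution $\varphi$, the numbers $\varphi_bK_{bv}\psi_v$ form a 1--cycle $\Theta(\varphi,\psi)$ on the lift of $G$. If the multipliers are $h$ and $h^{-1}$, it descends to the torus. Its class $[\Theta]\in\Gamma\otimes\C$ then satisfies
\begin{equation}\label{eq:class}
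s[\Theta(\varphi,\psi)]=\tfrac{d}{dt}\big|_{t=0}\,\varphi K(he^{ts})\psi,\qquad s\in\Hom(\Gamma,\C).
\end{equation}
For $K\in\cZ_r$ and $h=1$ this is a pencil of forms on $\Phi\times H$ whose determinant is the term of order $2r$ of $P_K(e^s)$, up to a non--zero factor. If $1$ is an ordinary $2r$--fold point, the pencil is diagonalizable. So there are bases $\varphi^i$ of $\Phi$ and $\psi^j$ of $H$ with
\begin{equation}\label{eq:bases}
[\Theta(\varphi^i,\psi^j)]=\delta_{ij}\tau_j .
\end{equation}
The tangent lines are $s(\tau_j)=0$, and along the $j$th branch $\ker K(h)$ tends to $\C\psi^j$.

\subsection{The polygon of a discrete torus}\label{sec:polygon}
A perfect matching $m$ of $G$ has the class $[m]=\sum_{(b,v)\in m}\gamma_{bv}$. (For 3--colorable $M$ such matchings are studied in \cite{HK}.) The \emph{polygon} $N$ of $M$ is the convex hull of these classes. We write $a$ for twice its area and $p$ for the number of lattice points on its boundary.

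Let $\xi\colon\Gamma\to\Z$ be linear and onto. A \emph{level function} is an integer function $u$ on the vertices of $\tilde M$ with $u(\gamma v)=u(v)+\xi(\gamma)$. Put $u(b)=\max_{v\in b}u(v)$. Egerv\'ary's duality theorem for weighted matchings \cite[Chapter~17]{Sch} reads
\begin{equation}\label{eq:egervary}
\max_N\xi=\min_u\Big(\sum_bu(\tilde b)-\sum_vu(\tilde v)\Big),
\end{equation}
both sides being $-\infty$ if there is no perfect matching.

Take a minimizer $u$ and move all lifts to level zero, which only translates $N$. Choose a basis $\gamma,\eta$ of $\Gamma$ with $\xi(\gamma)=0$ and $\xi(\eta)=-1$, and put $\mu=h(\gamma)$, $\lambda=h(\eta)$. Then $K(h)$ is polynomial in $\lambda$. Hence the Newton polygon of $P_K$ lies in $rN$. If $\xi$ is the outer normal of a side of $N$, we call $P_K(\mu,0)$ the \emph{side polynomial}. It involves only the \emph{level corners}, those with $u(v)=u(b)$. The coordinates $(\mu,\lambda)\in\C_*\times\C$ are a chart of the toric surface $X_N\supset\cT$ of $N$.

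Let $Z$ be the cylinder $\tilde M/\ker\xi$, on which we think of $\xi$ as height. Let $\gamma_\xi$ be the generator of $\ker\xi$ that has the lower end of $Z$ on its left. It depends linearly on $\xi$. Denote by $\ell(\gamma)$ the least length of a directed closed walk of class $\gamma$ in $M$.

\begin{prop}\label{prop:polygon}
The graph $G$ has a perfect matching, and there is a point $z_*\in\Gamma\otimes\R$ such that, for all $\xi$,
\begin{equation}\label{eq:support}
\max_N\xi=\tfrac13\ell(\gamma_\xi)+\xi(z_*).
\end{equation}
\end{prop}
\begin{proof}
A \emph{half--cylinder} is a subcomplex $S\subset Z$ that contains all sufficiently low cells and no sufficiently high ones. The translates of our lifts divide the vertices and black triangles of $Z$ into layers. Let $d(S)$ be the number of vertices minus the number of black triangles of $S$, summed layer by layer. Counting instead the black triangles that a matching $m$ pairs with vertices of $S$ gives a number independent of $S$, namely $\xi[m]$. Hence $\xi[m]\le d(S)$. The expression minimized in \eqref{eq:egervary} is $d$ of the subcomplex spanned by $\{u\le0\}$. Therefore $\max_N\xi=\min_Sd(S)$.

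Let $L(S)$ be the number of edges of $S$ whose white triangle is not in $S$, plus twice the number whose black triangle is not in $S$. We claim that
\begin{equation}\label{eq:defect}
d(S)=\chi(S)+\tfrac13L(S)+\xi(z_*).
\end{equation}
Draw $M$ with smooth edges on a flat torus. The Gauss--Bonnet formula writes $\chi(S)$ as a sum of periodic terms attached to incident pairs of cells, one in $S$ and one not. So $\chi+L/3$ is the flux out of $S$ of a periodic flow on the barycentric subdivision. For finite subcomplexes of $\tilde M$, counting edges shows that this flux is the number of vertices minus the number of black triangles. The flow thus has the same divergence as the unit flows along paths that pair the $\tilde v$ with the $\tilde b$, together with their translates. The flux of the latter is $d(S)$. The difference is a 1--cycle on the torus, and \eqref{eq:defect} holds with $z_*$ its class.

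Each boundary circle of a regular neighborhood of $S$ follows a closed walk with $S$ on its left. Replace each edge traversed backwards by the other two edges of its black triangle. This gives directed walks of total length $L(S)$. A circle contributes $0$ to $\chi(S)$ if it is essential, $-1$ if it bounds a hole, and $1$ otherwise. Contractible directed walks have length divisible by three, since all triangles are directed. A hole has positive length, so it contributes at least $0$ to $\chi+L/3$. At least one circle has class $\gamma_\xi$. Hence $\chi+L/3\ge\ell(\gamma_\xi)/3$. A shortest directed walk of class $\gamma_\xi$ is simple in $Z$, and the half--cylinder below it gives equality.
\end{proof}

For regular combinatorics, $\ell$ is the gauge function of the triangle spanned by the three edge vectors. So $N$ is a triangle with $a=n$, and its side lengths are the three thicknesses $m_1,m_2,m_3$ of \cite{BPP}. We write $2\Delta$ for twice the unit triangle, up to lattice equivalence.

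\begin{cor}\label{cor:polygon}
The polygon $N$ has an interior lattice point or equals $2\Delta$. If $M$ has no multiple edges, then $a\ge5$.
\end{cor}
\begin{proof}
There are no loops, so $\ell\ge2$. By \eqref{eq:support}, every lattice width of $N$ is at least $4/3$, hence at least $2$. The only such polygon without interior lattice points is $2\Delta$, see \cite{Ra}.

Without multiple edges we have $\ell\ge3$, so $z_*$ has lattice distance at least one from every side. This excludes $2\Delta$. If $a\le4$, Pick's formula gives a single interior lattice point and $p=a$. That point has distance one from all sides, so it is $z_*$, and all side normals are represented by 3--cycles. Two 3--cycles meet in a connected set, so consecutive normals form bases. The dual polygon therefore has at most $p$ boundary points. But the boundary points of $N$ and of its dual add up to twelve \cite{PRV}, a contradiction.
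\end{proof}

\subsection{Positive immersions}\label{sec:positive}
Let $z_0$ be an interior point of $N$. Choose a closed real 1--cochain with periods $\gamma_\xi\mapsto\xi(z_*-z_0)$ and add $1/3$ on every edge. The result $\theta$ has sum $1$ around each triangle. By \eqref{eq:support} it has positive sum along each simple directed cycle. After adding a coboundary we may therefore assume $\theta>0$.

On $\tilde M$ write $\theta=\frac13+dt$, and color the vertices by $c(v)\in\Z/3$, increasing along edges. Let $\nu_v$ be the unit covector on $\R^2$ with argument $\frac{2\pi}3c(v)-\pi t(v)$. Then
\begin{equation}\label{eq:sine}
\det(\nu_v,\nu_{v'})=\sin\pi\theta_e>0\qquad\text{for every edge } e\colon v\to v'.
\end{equation}
If $\xi(z_0)\in\Z$, then $\theta$ has integral sums along $\gamma_\xi$, and $\gamma_\xi^*\nu=\pm\nu$. So a lattice point $z_0$ gives an immersion $M\to\R\P^1$ under which all triangles have the same cyclic orientation.

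A weight that belongs to a configuration with $r=1$ is
\begin{equation}\label{eq:bracket}
K_{bv}=\det(\nu_{v'},\nu_{v''}),\qquad b=(v,v',v'').
\end{equation}
Since the faces of $G$ are hexagons, matchings of the same class enter $\det K(h)$ with the same sign. This is Kasteleyn's theorem, see \cite[Section~3]{KOS}. Hence there is no cancellation for the weights \eqref{eq:sine}. Changing signs to make $\nu$ periodic only multiplies $h$ by a sign character.

By a \emph{binomial} we mean a polynomial $h(\gamma)-c$ with $\gamma$ primitive and $c\ne0$.

\begin{lemma}\label{lem:positive}
If $N$ has an interior lattice point, there is a real weight $K_0\in\cZ_1$ such that
\begin{enumerate}
\item[i)] $P_{K_0}$ has Newton polygon $N$,
\item[ii)] $1$ is an ordinary node with non--real tangents, and $\psi^1,\psi^2$ vanish nowhere,
\item[iii)] $P_{K_0}$ has no binomial factor.
\end{enumerate}
\end{lemma}
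\begin{proof}
Take the immersion just constructed. Then i) is clear.

Let $\psi$ be a real solution. Join the points $\hat\psi_b\in\R^2$ of black triangles adjacent to a common white triangle. Around a vertex $v$ they lie on a line parallel to $f(v)$. Around a white triangle $(v,v',v'')$ they form a triangle with sides parallel to $f(v),f(v'),f(v'')$. Such a triangle is a point, or it has the orientation determined by the cyclic order of these three directions. So we obtain a piecewise linear map to $\R^2$ all of whose non--degenerate pieces have the same orientation.

Suppose that $\gamma^*\hat\psi-\hat\psi$ is constant for every $\gamma$, and that these constants are parallel. Then the signed area of a fundamental domain is zero. So all triangles are points and $\hat\psi$ is constant. For periodic $\psi$ this gives $\ker K_0(1)=H$. It also shows that the form \eqref{eq:class} is non--degenerate for real $s\ne0$, because a null vector $\psi^0\in H$ yields a solution with $\gamma^*\psi=\psi+s(\gamma)\psi^0$. Hence the tangents are non--real and conjugate. So are the lines $\C\psi^1$ and $\C\psi^2$. Since $f$ is real, $\psi^1$ and $\psi^2$ have no zeros.

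If $\mu-c$ divides $P_{K_0}$, where $\mu=h(\gamma)$, then $K_0(c,\lambda)$ has a kernel vector that is polynomial in $\lambda$. Its coefficients form a non--zero solution with $\gamma^*\psi=c\psi$, supported in a strip. Some white triangle $w$ is adjacent to a black triangle with $\hat\psi_b=0$ and to one with $\hat\psi_b\ne0$. Pass to the real part of a generic multiple of $\psi$. Then every $\gamma^kw$ is mapped to a non--degenerate triangle with a vertex at $0$, which near $0$ fills one of two opposite sectors. Thus long rectangles containing the width of the strip cover some points arbitrarily often. But their boundaries are mapped to polygons with a bounded number of non--degenerate edges, hence with bounded winding numbers. This contradiction proves iii).
\end{proof}

\subsection{Two lemmas on scalar weights}
In this subsection $r=1$, and $K,K'$ are arbitrary weights. For a solution $\psi$ with a multiplier, let $G_\psi\subset G$ consist of all corners $(b,v)$ with $\psi_v\ne0$. Define $G_\varphi$ likewise.

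\begin{lemma}\label{lem:support}
Suppose $P_K$ and $P_{K'}$ have no binomial factor. Let $\varphi$ be a non--zero dual solution of $K$ and $\psi$ a non--zero solution of $K'$, both with multipliers. Then every component of $G_\varphi$ and of $G_\psi$ carries the whole homology of the torus. In particular $\varphi_b\psi_v\ne0$ at some corner.
\end{lemma}
\begin{proof}
The restriction of $\psi$ to a component of $G_\psi$ is again a solution. If the component does not carry the whole homology, it lies in an annulus of primitive class $\gamma$. Rescaling $\psi$ on its lifts gives solutions for all multipliers with the same value on $\gamma$, hence a binomial factor. The same holds for $\varphi$. So $G_\varphi$ and $G_\psi$ have a common node, and therefore a common corner.
\end{proof}

\begin{lemma}\label{lem:field}
Let $\psi$ be a periodic solution of $K$ and $\varphi'$ a periodic dual solution of $K'$. There is a weight $E=E(\psi,\varphi')$, linear in each of $K,K',\psi,\varphi'$, with the following property. If $\varphi K(h)=0$ and $K'(h)\psi'=0$, then
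\[
\varphi E\psi'=\begin{cases}0&\text{for }h\ne1,\\
[\Theta(\varphi,\psi)]\wedge[\Theta(\varphi',\psi')]&\text{for }h=1.\end{cases}
\]
\end{lemma}
\begin{proof}
The two cycles have multipliers $h^{-1}$ and $h$, so they have an intersection number on the torus. It equals the right hand side, because a non--trivial local system of rank one on the torus has no homology. Compute it using a fixed small displacement of $G$. The result is a sum, with fixed integer coefficients, of terms
\[ \varphi_b\,\big(K_{bv}\psi_v\,\varphi'_{b'}K'_{b'v'}\big)\,\psi'_{v'}\qquad\text{with } b=b'\text{ or }v=v'. \]
In each term $(b,v')$ is a corner. Collecting the brackets defines $E_{bv'}$.
\end{proof}

\section{The spectral curve}

\subsection{Properties of the generic spectral curve}
We say that a \emph{generic} immersion has a property if it holds outside a proper real algebraic subset of $(S^4)^n$. If $P_f\ne0$, the \emph{spectral curve} $\Sigma$ is the normalization $\sigma\mapsto h^\sigma$ of the spectrum. We denote its compactification by $\bar\Sigma$, and the involution covering $h\mapsto\bar h$ by $\rho$.

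\begin{theorem}\label{th:curve}
Let $M$ be any discrete torus.
\begin{enumerate}
\item[i)] A generic immersion $f\colon M\to S^4$ has $P_f\ne0$, and hence a spectral curve.
\item[ii)] Let $a\ge5$ and let $f$ be generic. Then $P_f$ is irreducible with Newton polygon $2N$, and its side polynomials have simple roots. The only singularity of the spectrum is an ordinary quadruple point at $h=1$. The curve $\Sigma$ has
\[ \text{genus } 2a-p-5\qquad\text{and}\qquad 2p\text{ ends}. \]
The polynomials with Newton polygon in $2N$ that vanish to order four at $1$ form a projective space of dimension $2a+p-10$, and $f\mapsto[P_f]$ has this rank.
\item[iii)] If $a\le4$, then $P_f$ is zero or reducible for every immersion $f$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:darboux}
Let $a\ge5$ and let $f$ be generic. For every $h\ne1$ in the spectrum, the holomorphic sections with multiplier $h$ form a complex line. Their vectors $\hat\psi_b$ define holomorphic maps $\hat F(b,-)\colon\bar\Sigma\to\C\P^3$ with $\hat F(b,\rho\sigma)=\hat F(b,\sigma)j$. The twistor projection $F$ of $\hat F$ has the following properties.
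\begin{enumerate}
\item[i)] There is a finite set $\Sigma_0\subset\Sigma$ such that $\sigma\mapsto F(-,\sigma)$ is a bijection from $(\Sigma\setminus\Sigma_0)/\rho$ onto the set of all non--constant Darboux transforms of $f$.
\item[ii)] Let $\infty$ be an end that belongs to the side with normal $\xi$. There is a closed edge path of class $\gamma_\xi$ each of whose vertices $v$ lies in a black triangle $b$ with $F(b,\infty)=f(v)$.
\end{enumerate}
\end{theorem}

\begin{rem}
For regular combinatorics and $n\ge5$, the roots of the side polynomials are the horizontal holonomies of \cite{BPP}. So the hypotheses of \cite[Theorem~4.6]{BPP} hold generically, and the genus is $2n-m_1-m_2-m_3-5$. Genus and rank add up to $4n-15$, the dimension of the space of immersions modulo M\"obius transformations.

For general $M$ one cannot expect to recover every vertex from $F$. If $v$ has valence two, $F$ does not depend on $f(v)$.
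\end{rem}

\subsection{Proof of Theorems \ref{th:curve} ii) and \ref{th:darboux}}
Assume $a\ge5$. Call $K\in\cZ_r$ \emph{non--degenerate} if
\begin{itemize}
\item $P_K$ is irreducible with Newton polygon $rN$, and its side polynomials have simple roots in $\C_*$,
\item its only singularity in $\cT$ is an ordinary $2r$--fold point at $1$, and
\item the sections $\psi^j$ of \eqref{eq:bases} vanish nowhere.
\end{itemize}
This is a Zariski open condition. Indeed, the conditions on $P_K$ say that the curve is irreducible and smooth after blowing up $1\in X_N$, and transverse to the boundary and the exceptional line. Since $\cZ_r$ is irreducible, it suffices to find one non--degenerate weight. Part~1 does this for $r=1$. Part~2 determines the variations of $P_K$, and Part~3 treats $r=2$.

\medskip\noindent\textbf{Part 1: immersions into $S^2$.}
We work with scalar weights near the weight $K_0$ of Lemma~\ref{lem:positive}. Their polynomials still have Newton polygon $N$ and no binomial factor. Up to a unit, $P_K(e^s)$ is the determinant of a $2\times2$ Schur complement. In bases that depend holomorphically on $K$ and extend \eqref{eq:bases}, this complement is
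\[ U(K)+\operatorname{diag}\big(s(\tau_1),s(\tau_2)\big)+O(s^2), \]
where the $\tau_j$ now depend on $K$. By Lemma~\ref{lem:tangent}, the entries of $U$ are independent coordinates and $\cZ_1=\{U=0\}$. The value and the first derivatives of $P_K$ at $1$ generate the ideal $(U_{11},U_{22},U_{12}U_{21})$. So $P_K$ has a node at $1$ on the manifold
\[ \cN=\{U_{11}=U_{22}=U_{21}=0\}, \]
in which $\cZ_1$ is a hypersurface. We first find good polynomials on $\cN$, and then move them to $\cZ_1$.

On $\cN$ the first column and the second row of $U$ vanish. They give a periodic solution $\psi$ and a periodic dual solution $\varphi$, which extend $\psi^1$ and $\varphi^2$ holomorphically. In particular $\psi$ has no zeros. The weights $K(h)$, with $K\in\cN$ and $h$ near $1$, form a smooth hypersurface $\cD$, because $\tau_1,\tau_2$ are independent. At $K\in\cN$ its conormal line is spanned by $dU_{21}$, that is, by
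\begin{equation}\label{eq:conormal}
E\mapsto\varphi E\psi=\sum\varphi_bE_{bv}\psi_v .
\end{equation}

\emph{The side polynomials.} Consider a side of lattice length $k$, and two matchings whose classes are its endpoints. Their difference is a union of disjoint cycles. By extremality the essential ones have the same orientation, so there are $k$ of them. For weights supported on the two matchings, the side polynomial has $k$ linear factors with independent coefficients. Hence its discriminant is a non--zero polynomial in the weights of the level corners.

If the discriminant vanished on $\cN$, it would vanish on $\cD$, and $\cD$ would be open in a component of its zero set. Then \eqref{eq:conormal} would involve only level corners. So $\xi$ would vanish on all cycles of $G_\varphi$, contrary to Lemma~\ref{lem:support}. Thus the roots are simple on an open dense subset of $\cN$.

\emph{Further singular points.} Suppose that $P_K$ has a second singular point in $\cT$ on an open subset of $\cN$, and hence of $\cD$. Points of multiple components count as singular. Stratify the set of pairs $(K,h_0)$ by the rank of $K(h_0)$ and apply Sard's theorem. On a smaller open subset of $\cD$ we can then choose $h_0$ holomorphically, with $K(h_0)$ of constant rank. After translating by $\cT$, this subset contains some $K\in\cN$, and there $h_0\ne1$.

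There are non--zero $\varphi^0$ and $\psi^0$ in the left and right kernels of $K(h_0)$ with $[\Theta(\varphi^0,\psi^0)]=0$. For corank one this says that $h_0$ is singular. For higher corank it amounts to two bilinear equations on a product of projective spaces of positive dimension, which always have a solution. Differentiate $K(h_0)\psi^0=0$ along $\cD$ and multiply by $\varphi^0$. By \eqref{eq:class} the variation of $h_0$ drops out, so $E\mapsto\varphi^0E\psi^0$ is conormal to $\cD$. Hence
\[ \varphi^0_b\psi^0_v=c\,\varphi_b\psi_v\qquad\text{at all corners,} \]
and $c\ne0$ by Lemma~\ref{lem:support}. It follows that $\psi^0/\psi$ is locally constant and non--zero on the lift of $G_\varphi$. Lemma~\ref{lem:support} now gives $h_0=1$, a contradiction.

So on a dense subset of $\cN$ the curve is transverse to the boundary of $X_N$ and has no singularity but the node. It is then irreducible. Otherwise $N=N_1+N_2$, where $N_1,N_2$ have mixed area one. Their doubled areas $a_1,a_2$ are positive, since there is no binomial factor. Minkowski's inequality gives $a_1a_2\le1$, and then $a=a_1+a_2+2=4$.

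\emph{An isospectral flow.} Let $\mathcal X=E(\psi,\varphi)$, as in Lemma~\ref{lem:field} with $K'=K\in\cN$. At a point $h\ne1$ of the curve, $\adj K(h)$ is the product of a right and a left kernel vector. So the derivative $\mathcal XP_K=\operatorname{tr}(\adj K\cdot\mathcal X)$ vanishes on the curve. Its Newton polygon lies in $N$. It is therefore a constant multiple of $P_K$, first on the dense subset above and then, by continuity, on all of $\cN$.

In particular $\mathcal X$ annihilates $U_{11}$, $U_{22}$ and $U_{12}U_{21}$ along $\cN$, so it is tangent to $\cN$. At $K_0$, Lemma~\ref{lem:field} gives
\[ \mathcal XU_{12}=\varphi^1\mathcal X\psi^2=\tau_1\wedge\tau_2\ne0 .\]
Hence the flow of $\mathcal X$ carries every point of $\cN$ near $K_0$ to $\cZ_1$, and it changes $P_K$ only by a factor. This yields non--degenerate weights in $\cZ_1$ arbitrarily close to $K_0$.

\medskip\noindent\textbf{Part 2: variations of the curve.}

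\begin{lemma}\label{lem:span}
Let $K\in\cZ_r$ be non--degenerate. Every polynomial $Q$ with Newton polygon in $rN$ that vanishes to order $2r$ at $1$ is the derivative of $P_K$ along a tangent vector of $\cZ_r$.
\end{lemma}
\begin{proof}
Write $P=P_K$. Let $\Lambda$ be a linear form on the polynomials with Newton polygon in $rN$ that annihilates all these derivatives. We must show that $\Lambda(Q)=0$. Rescaling $K$ shows $\Lambda(P)=0$. So $\Lambda$ is a finite sum of evaluations, $\Lambda(Q)=\sum c_iQ(h_i)$, at distinct points of the curve where $\partial_\lambda P\ne0$. Here $\mu=h(\gamma)$ and $\lambda=h(\eta)$ for any fixed basis of $\Gamma$.

Write $c_i\adj K(h_i)=\psi_{(i)}\varphi_{(i)}$ with right and left kernel vectors. Then $\sum\varphi_{(i)}E\psi_{(i)}=0$ for all $E$ tangent to $\cZ_r$. By Lemma~\ref{lem:tangent} we can add finitely many periodic pairs, with $h_i=1$, so that
\begin{equation}\label{eq:vanish}
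\sum_i\psi_{(i),v}\,\varphi_{(i),b}=0\qquad\text{at all corners.}
\end{equation}

Let $\psi^\sigma$ be a solution with multiplier $h^\sigma$, depending meromorphically on a point $\sigma$ of the normalized compact curve. For general $\sigma$ there is a unique function $\Omega_i$ on the white triangles, with multiplier $h^\sigma/h_i$, whose jumps across the corners are $\Theta(\varphi_{(i)},\psi^\sigma)$. For every $\gamma'\in\Gamma$,
\begin{equation}\label{eq:potential}
\Big(\frac{h^\sigma(\gamma')}{h_i(\gamma')}-1\Big)\Omega_i(w)=\text{the sum of the jumps along a path from $w$ to $\gamma'w$.}
\end{equation}
For a corner $(b,v)$ and a white triangle $w$ adjacent to $b$, consider $\sum_i\psi_{(i),v}\Omega_i(w)$. By \eqref{eq:vanish} it does not depend on $w$. Consecutive black triangles around $v$ have a common white neighbor, so it does not depend on $b$ either. On each black triangle it is a linear combination of solutions. Hence it is a solution with multiplier $h^\sigma$, and
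\[ \sum_i\psi_{(i),v}\,\Omega_i(w)=g(\sigma)\,\psi^\sigma_v\qquad (v\in w) \]
for a meromorphic function $g$.

By \eqref{eq:potential}, the finite poles of $g$ are at most simple and lie over the $h_i$. Put $\omega=d\mu/(\mu\lambda\,\partial_\lambda P)$. At $h_i\ne1$ take $\psi^\sigma=\psi_{(i)}$ and $\gamma'=\gamma$. By \eqref{eq:class}, the right hand side of \eqref{eq:potential} is then $\pm c_i\lambda\,\partial_\lambda P$. So $g\omega$ has residue $\pm c_i$, with a sign independent of $i$.

The function $g$ vanishes at every end. To see this, choose $\gamma'$ such that $h^\sigma(\gamma')$ vanishes there. Choose an edge path $v_0,v_1,\dots$ with $v_{k+l}=\gamma'v_k$ for all $k$. The orders of the $\psi^\sigma_{v_k}$ at the end tend to infinity, so there is a last index $k$ of minimal order. Let $w$ be the white triangle on the edge $v_kv_{k+1}$. It can be joined to $\gamma'w$ by crossing only corners at $v_{k+1},\dots,v_{k+l}$. By \eqref{eq:potential}, every $\Omega_i(w)$ has higher order than $\psi^\sigma_{v_k}$, as claimed.

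The form $Q\omega$ has at most simple poles at the ends, by transversality. It vanishes over $1$, where $\omega$ has poles of order $2r-1$. The residue theorem for $gQ\omega$ now gives $\sum c_iQ(h_i)=0$.
\end{proof}

\noindent\textbf{Part 3: immersions into $S^4$.}
The polygon $N$ has at least five lattice points. Since one of them is interior, no line contains all but one of them. So they lie on at most one conic. Equivalently, the Hessians at $1$ of the polynomials $Q$ in Lemma~\ref{lem:span}, for $r=1$, span at least a plane. Hence the pair of tangents at the node is not constant on $\cZ_1$. The two tangents are conjugate for real weights near $K_0$, so neither is constant. We can therefore choose non--degenerate $K,K'\in\cZ_1$ with four distinct tangents, and with $K'$ as close to $K$ as we like.

The block diagonal weight $K\oplus K'$ lies in $\cZ_2$, and its curve $C\cup C'$ has an ordinary quadruple point at $1$. The intersection number of $C$ and $C'$ in $X_N$ is $a>4$. So they also meet elsewhere, at smooth points of both, possibly on the boundary. We smooth all these points by a variation
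\begin{equation}\label{eq:offdiag}
\begin{pmatrix}0&E\\E'&0\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:tangent} it is tangent to $\cZ_2$ if all $\varphi^iE\psi'^l$ and all $\varphi'^lE'\psi^i$ vanish. Here primes refer to the bases \eqref{eq:bases} of $K'$.

Let $h_0\ne1$ be an intersection point. If it lies on the boundary, use the chart of Section~\ref{sec:polygon}, in which all our matrices extend to $h_0=(\mu_0,0)$. Let $\varphi^0$ span the left kernel of $K(h_0)$, let $\psi'^0$ span the kernel of $K'(h_0)$, and put
\[ \alpha(E)=\varphi^0E(h_0)\psi'^0 .\]

First, $\alpha\ne0$. For $h_0\in\cT$ this is Lemma~\ref{lem:support}. On the boundary $\mu_0$ is a simple root, so $\varphi^0\,\partial_\mu K\,\psi^0\ne0$ for the kernel vector $\psi^0$ of $K(h_0)$. Thus $\varphi^0_b\psi^0_v\ne0$ at some level corner. The same holds for $\psi'^0$, because $K'$ is close to $K$.

Second, $\alpha$ vanishes on the four weights $E_{jk}=E(\psi^j,\varphi'^k)$. For $h_0\in\cT$ this is Lemma~\ref{lem:field}. On the boundary we argue by continuity, in the linear space of all weights that have $\psi^j$ as a periodic solution. For general $h\in C$ the kernel vector of $K(h)$ has no zeros. So after rescaling its columns the weight $K(h)$ lies in this space. Its side polynomial is proportional to $P_K(\mu(h)\mu,0)$, which for general $h$ does not vanish at $\mu_0$. Hence $K$ is a limit of weights $K_t$ in this space whose curves avoid $h_0$. These curves meet $C'$ at points $h_t\to h_0$, necessarily in $\cT$. Apply Lemma~\ref{lem:field} to $K_t$ and $K'$ at $h_t$. The kernels are lines and converge, so $\alpha(E_{jk})=0$.

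By Lemma~\ref{lem:field} and \eqref{eq:bases},
\[ \varphi^iE_{jk}\psi'^l=\delta_{ij}\delta_{kl}\,\tau_j\wedge\tau'_k,\qquad \tau_j\wedge\tau'_k\ne0 .\]
Choose $E$ with $\alpha(E)\ne0$ at all intersection points other than $1$. Subtracting a combination of the $E_{jk}$ achieves the tangency condition and changes no $\alpha(E)$. Choose $E'$ in the same way, with the roles of $K$ and $K'$ exchanged, and call the corresponding forms $\alpha'$.

Let $K_\epsilon$ be a holomorphic curve in $\cZ_2$ through $K\oplus K'$ with tangent \eqref{eq:offdiag}. Near $h_0$, the $2\times2$ Schur complement of $K_\epsilon$ has diagonal entries $P_K+O(\epsilon^2)$ and $P_{K'}+O(\epsilon^2)$, up to units. At $h_0$ its other entries are $\epsilon\alpha(E)$ and $\epsilon\alpha'(E')$ to first order. So the curve has a local equation
\[ P_KP_{K'}-\epsilon^2R(h,\epsilon)=0,\qquad R(h_0,0)\ne0 .\]
The $\epsilon$--derivative of the left hand side is non--zero for small $\epsilon\ne0$, but it would have to vanish along an arc of singular points. By the curve selection lemma, the curve of $K_\epsilon$ is therefore smooth near $h_0$. The same argument with $\lambda=0$ shows that it is transverse to the boundary there.

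Away from the points $h_0$ these properties persist, as do the ordinary quadruple point and the condition on the $\psi^j$. After blowing up $1$, the curve $C\cup C'$ is reduced and still connected. So the nearby smooth curves are connected. Thus $K_\epsilon$ is non--degenerate.

It follows that a generic immersion $f$ is non--degenerate. By Pick's formula $2N$ has $2p$ boundary points and $2a-p+1$ interior points. These are the number of ends and the arithmetic genus. The quadruple point lowers the genus by six.

The polynomials $Q$ of Lemma~\ref{lem:span} satisfy ten linear conditions, so modulo $P_f$ they form a space of dimension at least $2a+p-10$. The map $Q\mapsto Q\omega$ embeds this space into the forms with at most simple poles at the $2p$ ends and zeros at the four points over $1$. By Riemann--Roch these have dimension $(2a-p-5)-1+(2p-4)=2a+p-10$. With Lemma~\ref{lem:span} this proves Theorem~\ref{th:curve} ii). \qed

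\medskip\noindent\textbf{Proof of Theorem \ref{th:darboux}.}
Let $f$ be non--degenerate. At smooth points of the spectrum $K(h)$ has corank one. A meromorphic family $\psi^\sigma$ of solutions has the nowhere vanishing limits $\C\psi^j$ over $1$. Since $\Sigma$ is connected, no $\psi^\sigma_v$ vanishes identically. So $\hat F(b,\sigma)=\hat\psi^\sigma_b\C$ extends to $\bar\Sigma$. Its symmetry holds because $\psi j$ has multiplier $\bar h$.

Let $\Sigma_0$ consist of the points over $1$ and the finitely many points whose section has a zero. If a Darboux transform is constant, then $\hat\psi$ is constant, because the difference of neighboring values lies in two distinct lines. This happens exactly for $h=1$. Now i) follows from the description of Darboux transforms in Section~\ref{sec:weights}.

By transversality, $u(v)=-\ord_\infty\psi^\sigma_v$ is a level function for $\xi$. The half--cylinder spanned by $\{u\le0\}$ has a boundary walk of class $\gamma_\xi$. Each vertex $v$ of this walk has a neighbor $v'$ with $u(v')>u(v)$. For the black triangle $b$ on the edge $vv'$, the order of $\nu_v\hat\psi^\sigma_b$ exceeds that of $\hat\psi^\sigma_b$. This means $F(b,\infty)=f(v)$. \qed

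\subsection{Tori with small polygons}
We prove the remaining parts of Theorem~\ref{th:curve}. If $a\le4$, then $(a,p)$ is $(3,3)$, $(4,4)$ or $(4,6)$ by Corollary~\ref{cor:polygon}. So $2N$ has at most five interior lattice points. An irreducible curve with a point of multiplicity at least four has arithmetic genus at least six. This proves iii).

For i) it suffices to find one immersion into $\C\P^1$ with $P_K\ne0$, since $P_f$ is then the product of $P_K$ and its conjugate. Lemma~\ref{lem:positive} provides one unless $N=2\Delta$.

\begin{lemma}
If $N=2\Delta$, the weight \eqref{eq:bracket} has $P_K\ne0$ for generic $\nu$.
\end{lemma}
\begin{proof}
By \eqref{eq:support}, the three numbers $\ell(\gamma_\xi)$ of the side normals add up to six, so each is two. Fix one normal $\xi$ and put $\gamma=\gamma_\xi$. Then $\ell(-\gamma)=4$. Call the directed 2--cycles of class $\gamma$ \emph{short}. Choose a maximal family of short cycles whose lifts to $Z$ bound nested half--cylinders. The lifts cut $Z$ into regions.

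All these half--cylinders have $d(S)=\max_N\xi$. So a matching maximizes $\xi$ exactly if it pairs the black triangles of each region $R$ with the vertices of $R$ that are not on its lower boundary. The side polynomial is therefore a product of determinants $D_R$, which are polynomials in $\nu$ and $\mu^{\pm1}$. It suffices to show that none of them vanishes identically.

Suppose first that the two boundary cycles of $R$ have a common vertex. Then the vertices of $R$ are distinct in $M$. Otherwise the two remaining boundary vertices would be equivalent, and exchanging edges would give directed 2--cycles of classes $\gamma\pm\eta$ with $\xi(\eta)\ne0$. By \eqref{eq:support} this is impossible when $\xi$ is normal to a side. Apply Section~\ref{sec:positive} to an interior point $z_0$ with $\xi(z_0)\in\Z$. This gives an immersion of $Z$ with positive weights. Its restriction to $R$ extends to a map on $M$, and $D_R\ne0$ because there is no cancellation.

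Suppose now that the boundary cycles are disjoint. Apply Section~\ref{sec:positive} with $z_0$ the midpoint of the side. The sum of $\theta$ along a simple directed cycle is then a non--negative integer, and is zero only for short cycles. So we can choose $\theta\ge0$, vanishing exactly on the edges of short cycles. We obtain a map $M\to\R\P^1$ with weights $\sin\pi\theta_e\ge0$.

No interior edge of $R$ lies on a short cycle. Indeed, the second edge of that cycle would lie in $R$ or could be replaced by a boundary edge, contrary to maximality. No triangle has two boundary edges, so $0<\theta_e<1$ on interior edges. The only vanishing weights in $R$ are thus opposite to the two upper boundary edges, in their black triangles $b_1,b_2$. It remains to find a matching of $R$ that avoids these two corners.

Match $b_1,b_2$ with the two upper vertices. Let $Y$ be a set of interior vertices of $R$, and suppose that it meets $k$ of the triangles $b_1,b_2$. Remove $Y$ and the adjacent cells from the half--cylinder below the upper boundary. This raises $d$ by the number of black triangles meeting $Y$, minus $|Y|$. By Hall's theorem it suffices to show that the increase is at least $k$.

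Compute it from \eqref{eq:defect}. The new boundary circles have total class zero, so we may measure their directed walks by $\theta$ instead of $1/3$. These lengths are non--negative integers. Each of the $k$ triangles contributes $1$ to one of them. A hole also runs along an interior edge of $R$. It therefore has one further unit of length, which cancels its contribution $-1$ to $\chi$. So the increase is at least $k$.
\end{proof}

\subsection{Examples}
The first example shows that Theorem~\ref{th:curve} i) does not hold for all immersions. Subdivide a white triangle $v_1v_2v_3$ like an octahedron, with new vertices $w_1,w_2,w_3$ and black triangles $v_iw_{i+1}w_{i+2}$. Choose an immersion into $\C$ with
\[ \prod_{i\in\Z/3}\frac{f(w_{i+1})-f(v_i)}{f(w_{i+2})-f(v_i)}=1 .\]
Then there is a holomorphic section supported on $w_1,w_2,w_3$. Sums of its translates have arbitrary multipliers, so the spectrum is all of $\cT$.

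The second example concerns the question raised after Lemma~4.17 of \cite{BPP}: can the assumption that $\Sigma/\rho$ is connected be dropped from that lemma and from Theorem~4.6?

\begin{prop}
There is an immersed discrete torus with regular combinatorics and nine vertices that satisfies the genericity assumption (4.5) of \cite{BPP}, but has infinitely many points in its spectrum that belong to no Darboux transform.
\end{prop}
\begin{proof}
Take as vertices the points $(i,j,k)\in\Z^3$ with sum zero, modulo $3$. The black triangles are the triples with sum $-1$, and their vertices arise by adding $1$ to one entry. Define $f\colon M\to\C\P^1$ by
\[
\begin{array}{c|ccccccccc}
v&000&111&222&210&021&102&201&120&012\\\hline
f(v)&\infty&O&0&A&B&C&A'&B'&C'
\end{array}
\]
with values that are generic subject to $ABC=A'B'C'$. For $t\in\C$ put $\lambda_1=t+B$, $\lambda_2=t+A'$, $\lambda_3=t+A'B'/C$, and
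\[ \psi_{(i,j,k)}=\lambda_1^{\lfloor i/3\rfloor}\lambda_2^{\lfloor j/3\rfloor}\lambda_3^{\lfloor k/3\rfloor}\,q, \]
where $q=0$ at $000$, $q=t$ at $222$, and $q=1$ at the other vertices.

Holomorphicity means that on each black triangle $\psi$ is an affine function of $f$, whose slope is the value at $\infty$. On the six black triangles that do not contain $222$, a constant function does this. On the other three the conditions are
\[ \frac{\lambda_2-t}{C}=\frac{\lambda_3-t}{B'},\qquad \frac{\lambda_3-t}{A}=\frac{\lambda_1-t}{C'},\qquad \frac{\lambda_1-t}{B}=\frac{\lambda_2-t}{A'}, \]
and they hold. So there are holomorphic sections with a zero for infinitely many multipliers.

The horizontal holonomies of the rows $i=0,1,2$ are
\[ \frac{(B-O)(C'-C)}{(B-B')(C'-O)},\qquad \frac{C(B'-A)(O-A')}{B'(O-A)(C-A')},\qquad \frac{C'(A'-B)}{B(A-C')}. \]
They are distinct non--constant holomorphic functions of the parameters, as one sees from their dependence on $O$ and $A$. So generically they and their conjugates are six distinct numbers. By cyclic symmetry the same holds in the other two directions, which is assumption (4.5). By \cite[Theorem~4.5]{BPP}, for all but finitely many $t$ the section $\psi$ then spans the holomorphic sections with its multiplier. Since it vanishes at $000$, this multiplier belongs to no Darboux transform.
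\end{proof}

\end{document}
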